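\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
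\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Prime geodesics on hyperbolic 3-manifolds]{Prime geodesics on hyperbolic 3-manifolds in square mean and applications to Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\backslash\HH^3$ be a closed orientable hyperbolic $3$-manifold, not necessarily arithmetic. We prove that the error term in its prime geodesic theorem is $O(x^{17/11+\eps})$ in square mean, and hence outside a set of finite logarithmic measure. This improves the exponent $8/5$ obtained from the Selberg trace formula by Balkanova, Chatzakos, Cherubini, Frolenkov and Laaksonen. We give applications to closed geodesics in short intervals and to partial Euler products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the typical size of the error term in the count of closed geodesics on a hyperbolic $3$-manifold. Let $\Gamma\subset\mathrm{PSL}_2(\CC)$ be a torsion-free cocompact lattice. A non-trivial conjugacy class $P$ of $\Gamma$ has eigenvalues $a(P)^{\pm1}$, defined up to sign, with $|a(P)|>1$. Its norm is $N(P)=|a(P)|^2$, and the corresponding closed geodesic has length $\log N(P)$. Put $\Lambda(P)=\log N(P_0)$ if $P$ is a positive power of the primitive class $P_0$. We write
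\[
\psi(x)=\sum_{N(P)\le x}\Lambda(P)=\sum_{1<s_j\le2}\frac{x^{s_j}}{s_j}+E(x),
\]
where $s_j(2-s_j)$ runs over the Laplace eigenvalues less than $1$. The classical estimate, which goes back to Sarnak \cite{Sar83}, is $E(x)\ll x^{5/3+\eps}$.

Gallagher \cite{Gal80} showed that the error term in the prime number theorem given by the Riemann Hypothesis improves once a small set of $x$ is discarded. Koyama \cite{Koy16} and Avdispahi\'c \cite{Avd18} took up this idea for closed geodesics, and Cherubini--Guerreiro \cite{CG18} studied the corresponding second moment on surfaces. Smallness is understood as follows.

\begin{definition}
A measurable set $\mathcal X\subset[2,\infty)$ has finite logarithmic measure if $\int_{\mathcal X}dx/x<\infty$.
\end{definition}

To our knowledge, the best result of this kind for a general $\Gamma$ is the following. (The exponent $13/9$ first stated in \cite{Avd18} was corrected to $21/13$ in the erratum to that paper.)

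\begin{theorem}[Balkanova--Chatzakos--Cherubini--Frolenkov--Laaksonen \cite{BCCFL19}]\label{old}
For $X\ge2$,
\[
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X^{16/5}(\log X)^{2/5}.
\]
Consequently $E(x)\ll x^{8/5+\eps}$ outside a set of finite logarithmic measure.
\end{theorem}

Smaller exponents are known for certain non-cocompact arithmetic groups. Chatzakos--Cherubini--Laaksonen \cite{CCL22} obtained $3/2$ for $\mathrm{PSL}_2(\Z[i])$, and Kaneko \cite{Kan24} obtained $41/30$ for Bianchi groups of class number one. These proofs use Kloosterman sums and $L$-functions, which are not available for a general lattice.

To see where $8/5$ comes from, fix a real-valued $\phi\in C_c^\infty(\R)$ and set
\[
S(t)=\sum_P\Lambda(P)\,\phi\Big(\log\frac{N(P)}X\Big)N(P)^{it}.
\]
Apart from its main term, $S(t)$ is $O(X(1+|t|)^2)$ by the trace formula and Weyl's law. Frequencies up to $T$ therefore contribute $O(X^2T^3)$ to the second moment, while smoothing away the higher frequencies costs $X^4/T^2$. These balance at $X^{16/5}$. Thus $8/5$ is the exponent obtained when no cancellation between Laplace eigenvalues is used. Our main result answers the question of whether this barrier can be passed without arithmetic.

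\begin{lettertheorem}[Theorem \ref{main}]\label{A}
Let $\Gamma\subset\mathrm{PSL}_2(\CC)$ be any torsion-free cocompact lattice. For every $\eps>0$ and $X\ge2$,
\[
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X^{34/11+\eps}.
\]
Moreover, there is a set $\mathcal X$ of finite logarithmic measure such that, for every $\eps>0$,
\[
E(x)\ll x^{17/11+\eps}\qquad(x\ge2,\ x\notin\mathcal X).
\]
\end{lettertheorem}

Here $17/11=1.545\ldots$. We do not expect this exponent to be optimal, and our argument does not improve the bound valid for all $x$. Theorem \ref{A} follows from a mean value estimate that is stronger than the spectral bound $X^2T^5$ once $T$ exceeds $X^{1/3}$ by a power of $X$.

\begin{lettertheorem}[Theorem \ref{meanvalue}]\label{B}
For $X^{1/3}\le T\le X^{1/2}$,
\[
\int_T^{2T}|S(t)|^2\,dt\ll X^\eps\min\big(X^{8/3}T^3,\ X^3T^{11/5}\big).
\]
\end{lettertheorem}

To prove this, we cut each closed geodesic into a short piece $w$ and a long piece $g$, and apply the Cauchy--Schwarz inequality in $g$ (Lemma \ref{cut}). The endpoints of the long pieces lie in a union of sparse product sets (Lemma \ref{cover}). It then remains to bound a sum of integral operators on the sphere, one for each pair $(w,w')$, and these operators are almost orthogonal. Each is also a convolution on $\CC^\times$ in suitable coordinates, which gives a further saving unless $w'^{-1}w$ has small holonomy (Lemma \ref{conv}). Such pairs are rare by a theorem of Dever--Mili\'cevi\'c \cite{DM23}.

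Factoring group elements to create bilinear forms is a technique familiar from Bourgain--Kontorovich \cite{BK14}. The use of non-linearity of the length cocycle as a source of cancellation goes back to Dolgopyat \cite{Dol98}; see also Bourgain--Dyatlov \cite{BD17}.

\subsection{Applications}
The first application is to short intervals, where Theorem \ref{old} gives the range $c>3/5$.

\begin{lettercorollary}[Corollary \ref{short}]
Fix $6/11<c<1$. As $x\to\infty$ outside a set of finite logarithmic measure,
\[
\#\{P_0\text{ primitive}:x<N(P_0)\le x+x^c\}\sim\frac{x^{1+c}}{\log x}.
\]
\end{lettercorollary}

The second concerns the Euler product $\zeta_\Gamma(s)=\prod_{P_0}(1-N(P_0)^{-s})^{-1}$, which converges absolutely for $\Re s>2$. For $s\notin(-\infty,s_j]$, we fix a branch of the logarithmic integral by
\[
\mathrm{Li}(x^{s_j-s})=\int_s^{s+\infty}\frac{x^{s_j-z}}{s_j-z}\,dz,
\]
where the path is horizontal. Kaneko--Koyama \cite{KK18} studied the asymptotics of such products for arithmetic surfaces.

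\begin{lettercorollary}[Corollary \ref{euler}]
Let $\Re s>17/11$ and $s\notin(17/11,2]$. As $x\to\infty$ outside the set $\mathcal X$ of Theorem \ref{A},
\[
\prod_{N(P_0)\le x}(1-N(P_0)^{-s})^{-1}\sim\zeta_\Gamma(s)\exp\Big(\sum_{1<s_j\le2}\mathrm{Li}(x^{s_j-s})\Big).
\]
\end{lettercorollary}

\section{Preliminary background}

Implied constants may depend on $\Gamma$, on $\eps$ and on fixed test functions. A family of functions is \emph{uniformly smooth} if each derivative is bounded independently of all varying parameters. We write $\widehat f(t)=\int f(u)e^{itu}\,du$, and $\D$ denotes the open unit disc in $\CC$.

\subsection{Consequences of the trace formula}
Write the Laplace eigenvalues as $1+r_j^2$. For even $f\in C_c^\infty(\R)$ vanishing near $0$, the Selberg trace formula reads
\begin{equation}\label{trace}
\sum_j\widehat f(r_j)=\sum_P\frac{\Lambda(P)f(\log N(P))}{|a(P)-a(P)^{-1}|^2}.
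\end{equation}
We also have $\#\{j:|r_j|\in[R,R+1]\}\ll(1+R)^2$ and $\psi(x)\ll x^2$. See \cite[\S\S1--2]{BCCFL19} for these facts.

\begin{lemma}\label{spectral}
For fixed $\phi\in C_c^\infty(\R)$, all $X>0$ and all $t\in\R$,
\[
\int\phi(\log(x/X))\,x^{it}\,dE(x)\ll X(1+|t|)^2.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $X\ll1$. For large $X$, put $f_0(u)=\phi(u-\log X)e^{(1+it)u}$ and apply \eqref{trace} to $f_0(u)+f_0(-u)$. The geometric side is $S(t)+O(X)$. An eigenvalue less than $1$ contributes $\int\phi(\log(x/X))x^{it}\,d(x^{s_j}/s_j)+O(X)$. For real $r$ we have $\widehat{f_0}(r)\ll X(1+|r+t|)^{-4}$, so the other eigenvalues contribute $O(X(1+|t|)^2)$.
\end{proof}

The holonomy of $P$ is $2\arg a(P)\in\R/2\pi\Z$.

\begin{theorem}[Dever--Mili\'cevi\'c \cite{DM23}]
Let $\pi_\Gamma(x)$ be the number of primitive classes of norm at most $x$. Uniformly over arcs $J\subset\R/2\pi\Z$, the number of these classes with holonomy in $J$ is $\frac{|J|}{2\pi}\pi_\Gamma(x)+O(x^{5/3})$.
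\end{theorem}

Put $\theta(P)=|\Im a(P)|/|a(P)|$. There are $O(x)$ imprimitive classes of norm at most $x$, so
\begin{equation}\label{hol}
\#\{P:N(P)\le x,\ \theta(P)\le\theta\}\ll\theta x^2\qquad(\theta\gg x^{-1/3}).
\end{equation}

\subsection{Geometry of the lattice}
We realise $\HH^3$ as the space of positive definite Hermitian $2\times2$ matrices of determinant $1$, with the action $g\cdot z=gzg^*$ and base point $o=I$. Then $e^{d(o,go)}=\|g\|^2=\|g^{-1}\|^2$, where $\|\cdot\|$ is the operator norm. Points of the boundary $\PP^1(\CC)$ are represented by unit column vectors. Put $[p,q]=\det(p,q)$, so that $|[p,q]|$ is the chordal metric.

For $\|g\|>1$, let $p_g$ and $q_g$ be the endpoints of the rays from $o$ through $go$ and $g^{-1}o$. With suitable representatives, the singular value decomposition gives
\begin{equation}\label{svd}
gv=\|g\|\,[v,q_g]\,p_g+O(|v|/\|g\|)\qquad(v\in\CC^2).
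\end{equation}
We use the following standard facts freely.
\begin{itemize}
\item Every point is within $O(1)$ of $\Gamma o$, and a ball of radius $r$ contains $O(e^{2r})$ points of $\Gamma o$.
\item Two rays from $o$ have endpoints $O(e^{-r})$ apart if and only if their points at distance $r$ from $o$ are $O(1)$ apart.
\item For $1\ne\gamma\in\Gamma$, we have $d(o,\gamma o)=\log N(\gamma)+2d(o,\mathrm{axis}(\gamma))+O(1)$.
\end{itemize}

Fix a non-negative $\chi\in C_c^\infty(\HH^3)$ with $\sum_{w\in\Gamma}\chi(w^{-1}z)=1$. Let $z_\gamma(s)$ parametrise the axis of $\gamma$ at unit speed, from the repelling fixed point $\gamma^-$ to the attracting fixed point $\gamma^+$. Centralisers in $\Gamma$ of non-trivial elements are cyclic, so unfolding gives
\begin{equation}\label{unfold}
\sum_{\gamma\in P}\int_\R\chi(z_\gamma(s))\,ds=\Lambda(P).
\end{equation}
Since $\chi$ can be chosen positive on any given ball, this also shows that $P$ has $O(\log N(P))$ elements whose axis passes within $O(1)$ of $o$.

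For large $W$, let $\Gamma(W)=\{w\in\Gamma:C_0^{-1}W\le\|w\|^2\le C_0W\}$. The next two lemmas hold for any fixed $C_0$.

\begin{lemma}\label{count}
Let $D_1,D_2\subset\PP^1$ be discs of radii $a,b\le1$, and put
\[
U=Wab,\qquad\mathcal S=\{w\in\Gamma(W):p_w\in D_1,\ q_w\in D_2\}.
\]
\begin{enumerate}
\item[(i)] We have $\#\mathcal S\ll1+U^2$.
\item[(ii)] Suppose that $U\ge2$ and $\theta\gg U^{-2/3}$. There are $O(\theta U^4\log U)$ pairs of distinct $w,w'\in\mathcal S$ with $N(w'^{-1}w)\asymp U^2$ and $\theta(w'^{-1}w)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After enlarging the discs, we may assume that $U\ge1$. Consider the points at distances $\log(1/a)$ and $\log(1/b)$ from $o$ on the rays towards the centres of $D_1$ and $D_2$, respectively. Choose $h_1,h_2\in\Gamma$ with $h_1o,h_2o$ within $O(1)$ of these points. For $w\in\mathcal S$, the points $h_1o$ and $wh_2o$ are within $O(1)$ of the points at distances $\log(1/a)$ and $\log(Wb)$ on the ray from $o$ through $wo$. Hence $\widetilde w=h_1^{-1}wh_2$ satisfies $\|\widetilde w\|^2\ll U$. This proves (i).

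For (ii), the element $\delta=\widetilde w'^{-1}\widetilde w$ is conjugate to $w'^{-1}w$. By \eqref{hol}, it lies in one of $O(\theta U^4)$ classes. Since $d(o,\delta o)\le2\log U+O(1)=\log N(\delta)+O(1)$, its axis passes within $O(1)$ of $o$. This leaves $O(\log U)$ choices of $\delta$ in each class. Finally, $\widetilde w'^{-1}o$ is within $\log U+O(1)$ of both $o$ and $\delta o$, which are $2\log U+O(1)$ apart. It is therefore within $O(1)$ of their midpoint, so each $\delta$ comes from $O(1)$ pairs.
\end{proof}

For $V\le T$, a \emph{$(V,T)$-net} is a measurable set covered by discs of radius $O(1/T)$, such that any disc of radius $1/V$ contains $O(1)$ of their centres. Such a set has area $O(T^{-2})$ in each disc of radius $1/V$.

\begin{lemma}\label{cover}
Let $V\le T$ be large, and let $\mathcal N_g$ be a ball of radius $O(1/T)$ about $(p_g,q_g)$. For any measurable $H\ge0$ on $\PP^1\times\PP^1$,
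\[
\sum_{g\in\Gamma(TV)}\int_{\mathcal N_g}H\ll\frac{T^2}{V^2}\,\sup_{A,B}\int_{A\times B}H,
\]
where $A$ and $B$ range over $(V,T)$-nets.
\end{lemma}

\begin{proof}
The balls have bounded overlap by Lemma \ref{count}(i). Write $g=g_1g_2g_3$ in $\Gamma$, where $g_1o$ and $g_1g_2o$ are within $O(1)$ of the points at distances $\log V$ and $\log T$ on the ray from $o$ through $go$. Then $\|g_1\|^2\asymp\|g_3\|^2\asymp V$ and $\|g_2\|^2\ll T/V$. In particular, there are $O(T^2/V^2)$ choices of $g_2$.

Fix $g_2$. The point $p_g$ is within $O(1/T)$ of $p_{g_1g_2}$, which is within $O(1/V)$ of $p_{g_1}$. By Lemma \ref{count}(i), only $O(1)$ choices of $g_1$ put $p_{g_1}$ in a given disc of radius $1/V$. So the first projections of the balls with this $g_2$ form a $(V,T)$-net. The same argument with $q_g$, $q_{g_2g_3}$ and $q_{g_3}$ applies to the second projections.
\end{proof}

\section{Proof of Theorem \ref{B}}

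In this section $X$ is large and $X^{1/3}\le T\le X^{1/2}$. Set
\begin{equation}\label{par}
W=\max\big(X^{2/3}T^{-1},\,X^{1/2}T^{-3/5}\big),\qquad V=\frac X{TW},\qquad Z=\frac{VW}T=\frac X{T^2}.
\end{equation}
The first term in the maximum is the larger one when $T\le X^{5/12}$. In both ranges,
\[
X^{1/5}\le W\le V\le T,\qquad Z\ge1.
\]
We take $C_0$ sufficiently large in terms of $\chi$ and $\phi$.

\subsection{Cutting the geodesics}

\begin{lemma}\label{cut}
There are uniformly smooth functions $\Omega_w$ on $\PP^1\times\PP^1$, supported where $|[wp,q]|^2\asymp W$, such that the sum
\[
\mathcal F_t(p,q)=\sum_{w\in\Gamma(W)}\Omega_w(p,q)\,|[wp,q]|^{2it}
\]
satisfies
\[
\int_T^{2T}|S(t)|^2\,dt\ll\frac{X^2}{W^2}\sum_{g\in\Gamma(TV)}\int_{T/2}^{3T}|\mathcal F_t(p_g,q_g)|^2\,dt+\frac{TX^4}{V^2}.
\]
\end{lemma}

\begin{proof}
Let $w\in\Gamma$ and $D=|[wp,q]|^2$. If $D\ne0$, then
\[
z(s)=e^sD^{-1}(wp)(wp)^*+e^{-s}qq^*
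\]
is a unit speed geodesic from $q$ to $wp$, and
\[
w^{-1}\cdot z(s+\log W)=e^sWD^{-1}pp^*+e^{-s}W^{-1}(w^{-1}q)(w^{-1}q)^*.
\]
Define
\[
\Omega_w(p,q)=\int_\R\chi(z(s))\,\chi\big(w^{-1}\cdot z(s+\log W)\big)\,ds,
\]
and put $\Omega_w(p,q)=0$ if $D=0$. If the integrand is non-zero, then $w\in\Gamma(W)$, so $D\ll W$. Taking traces of the two matrices above gives $e^{-s}\ll1$ and $e^sW/D\ll1$. Thus $s=O(1)$ and $D\asymp W$. The matrices $W^{-1/2}w^{\pm1}$ are bounded, so the $\Omega_w$ are uniformly smooth.

Inserting the partition of unity into \eqref{unfold} gives
\[
S(t)=\sum_{\gamma\ne1}\sum_w\phi\Big(\log\frac{N(\gamma)}X\Big)N(\gamma)^{it}\,\Omega_w(w^{-1}\gamma^+,\gamma^-).
\]
Write $\gamma=wg$. For a non-zero term, the axis of $\gamma$ passes within $O(1)$ of $o$, $wo$ and $\gamma o$ at times $s$, $s+\log W$ and $s+\log N(\gamma)$. Hence $g\in\Gamma(X/W)=\Gamma(TV)$.

Now take any $w\in\Gamma(W)$ and $g\in\Gamma(TV)$, and put $N^*=\|g\|^2|[wp_g,q_g]|^2$. By \eqref{svd},
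\[
|\tr(wg)|=(N^*)^{1/2}+O(WX^{-1/2}).
\]
So if either $N(wg)$ or $N^*$ is $\asymp X$, their logarithms differ by $O(W/X)$. In that case $w^{-1}\gamma^+$ is an eigenvector of $gw$ with eigenvalue of size $X^{1/2}$, and \eqref{svd} places it within $O(W/X)$ of $p_g$. Applying the same argument to $g^{-1}w^{-1}$ places $\gamma^-$ within $O(W/X)$ of $q_g$.

There are $O(X^2)$ pairs $(w,g)$, and $TW/X=1/V$. Therefore, for $t\asymp T$,
\[
S(t)=\sum_{w\in\Gamma(W)}\sum_{g\in\Gamma(TV)}\phi\Big(\log\frac{N^*}X\Big)(N^*)^{it}\,\Omega_w(p_g,q_g)+O(X^2/V).
\]
Fourier inversion for $\phi$ now gives
\[
|S(t)|\ll\int_{|v|\le T/2}|\widehat\phi(v)|\sum_{g\in\Gamma(TV)}|\mathcal F_{t-v}(p_g,q_g)|\,dv+\frac{X^2}V.
\]
The lemma follows from Cauchy--Schwarz, since $\#\Gamma(TV)\ll X^2/W^2$.
\end{proof}

We next pass to local coordinates. Cover $\PP^1$ by the images of $\D$ under finitely many charts $x\mapsto k\binom1x$, where $k\in\mathrm{SU}(2)\,\mathrm{diag}(\eta^{-1/2},\eta^{1/2})$ and $\eta>0$ is a small constant. A partition of unity splits $\mathcal F_t$ into $O(1)$ pieces. In a pair of charts $k_1,k_2$, each piece equals, up to a factor of modulus one,
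\begin{equation}\label{F}
F_t(x,y)=\sum_{w\in\mathcal W}\Omega_w(x,y)|L_w(x,y)|^{2it},\qquad
L_w(x,y)=\Big[wk_1\tbinom1x,\ k_2\tbinom1y\Big].
\end{equation}
Here the $\Omega_w$ are uniformly smooth and compactly supported in $\D^2$, and $\mathcal W\subset\Gamma(W)$ consists of those $w$ whose amplitude is not identically zero. We fix a lift of each $w$ to $\mathrm{SL}_2(\CC)$.

We have $L_w=(1,y)M_w\binom1x$, where $M_w=k_2^{\mathsf T}\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)wk_1$ has determinant $1$. By \eqref{svd}, the brackets $[p,q_w]$ and $[p_w,q]$ are bounded away from $0$ on the support of $\Omega_w$. For $\eta$ small enough, \eqref{svd} therefore gives
\begin{equation}\label{normal}
L_w(x,y)=\lambda_w(1+\alpha_wx)(1+\beta_wy)+\lambda_w^{-1}xy,
\qquad|\lambda_w|^2\asymp W,\quad|\alpha_w|,|\beta_w|\le\tfrac1{10}.
\end{equation}
Up to $O(1/W)$, the numbers $\alpha_w$ and $\beta_w$ are fixed M\"obius images of $q_w$ and $p_w$. Hence Lemma \ref{count} also holds with the discs prescribing $\alpha_w$ and $\beta_w$.

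\subsection{The operator attached to a pair}
For $\bw=(w,w')\in\mathcal W^2$, write $L,L',\alpha,\alpha'$, and so on, for the objects attached to $w,w'$. Put $\Phi=\log|L/L'|^2$. By \eqref{normal}, on $(3\D)^2$ we have
\begin{equation}\label{phase}
\Phi(x,y)=\mathrm{const}+\Phi_1(x)+\Phi_2(y)+r(x,y),
\end{equation}
where
\[
\Phi_1(x)=\log\Big|\frac{1+\alpha x}{1+\alpha'x}\Big|^2,\qquad
\Phi_2(y)=\log\Big|\frac{1+\beta y}{1+\beta'y}\Big|^2,
\]
and $Wr$ is uniformly smooth. In this subsection we assume that
\begin{equation}\label{class}
\sigma_1\le|\alpha-\alpha'|<2\sigma_1,\qquad
\sigma_2\le|\beta-\beta'|<2\sigma_2,\qquad
\sigma:=\sigma_1\sigma_2\gg T^\eps/W.
\end{equation}
In particular $\sigma_1,\sigma_2\le1/5$. Set $h=\sigma W/T$ and $\theta_\bw=\theta(w'^{-1}w)$.

\begin{lemma}\label{conv}
Under \eqref{class}, we have $N(w'^{-1}w)\asymp(W\sigma)^2$. For fixed $\kappa\in C_c^\infty(\R)$ and $T/4\le t\le4T$, the operator on $L^2(2\D)$ with kernel $\kappa(\Phi/h)e^{it\Phi}$ has norm
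\[
\ll\frac WT\Big(1+\frac{T\theta_\bw}W\Big)^{-1/3}.
\]
\end{lemma}

\begin{proof}
The matrix $M'^{-1}M$ is conjugate to $w'^{-1}w$. Its trace is
\[
\lambda\lambda'(\alpha-\alpha')(\beta-\beta')+\lambda/\lambda'+\lambda'/\lambda,
\]
which has size $W\sigma$. This proves the first assertion. Its smaller eigenvalue $\nu$ satisfies $|\nu|\asymp1/(W\sigma)=o(1)$ and $|\Im\nu|\gg\theta_\bw/W$.

Both $M-\nu M'$ and $M'-\nu M$ are singular. Therefore
\[
L-\nu L'=(\lambda-\nu\lambda')(1+\widetilde\alpha x)(1+\widetilde\beta y),
\]
with $\widetilde\alpha=\alpha+O(|\nu|\sigma_1)$ and $\widetilde\beta=\beta+O(|\nu|\sigma_2)$. The form $L'-\nu L$ factors in the same way. It follows that
\[
z:=\frac{L-\nu L'}{L'-\nu L}=\xi_1(x)\xi_2(y),\qquad\frac L{L'}=\frac{z+\nu}{1+\nu z},
\]
where $\xi_1,\xi_2$ are M\"obius maps from $2\D$ into $\CC^\times$ with $|\xi_i'/\xi_i|\asymp\sigma_i$.

Our kernel is thus $\Psi(\xi_1(x)\xi_2(y))$, where
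\[
\Psi(z)=\kappa(u/h)e^{itu},\qquad u=u(z)=\log\Big|\frac{z+\nu}{1+\nu z}\Big|^2.
\]
Change variables to $\xi_1,\xi_2$ and apply Plancherel's theorem on $\CC^\times$. This bounds the norm by $O(\sigma^{-1})$ times the supremum, over $\tau\in\R$ and $n\in\Z$, of
\begin{equation}\label{mellin}
\Big|\int_0^{2\pi}\int_\R\Psi(e^{s+i\varphi})e^{-i(\tau s+n\varphi)}\,ds\,d\varphi\Big|.
\end{equation}
On the support of $\Psi$ we have $s=O(1)$, and $u-2s$ is $O(|\nu|)$ together with each derivative. We may therefore use $(u,\varphi)$ as coordinates, with a uniformly smooth Jacobian.

If $|\tau|\le t$, then $\partial_u(tu-\tau s)\asymp T$. Since $Th\gg T^\eps$, repeated integration by parts in $u$ shows that \eqref{mellin} is $O(h/T)$.

If $|\tau|>t$, fix $u=O(h)$. The equation $|z+\nu|^2=e^u|1+\nu z|^2$ becomes
\[
(1-e^u|\nu|^2)e^s-(e^u-|\nu|^2)e^{-s}=2\Re\big(e^{i\varphi}(e^u\nu-\bar\nu)\big).
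\]
Thus $s=s_0+\operatorname{arsinh}(b\cos(\varphi-\varphi_0))$, where $s_0,\varphi_0,b$ do not depend on $\varphi$ and
\[
|\Im\nu|\ll b\asymp|e^u\nu-\bar\nu|=o(1).
\]
We can divide the circle into $O(1)$ arcs, on each of which either $|\partial_\varphi^2s|\gg b$ or $|\partial_\varphi^3s|\gg b$. By van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste93}, the integral over $\varphi$ is $O((1+Tb)^{-1/3})$.

In both cases, \eqref{mellin} is $\ll h(1+T\theta_\bw/W)^{-1/3}$. Since $h/\sigma=W/T$, the lemma follows.
\end{proof}

\subsection{The mean square on a product of nets}
Put
\[
\mu=\frac{V^2}{T^2},\qquad
\Theta=\min\Big\{1,\ \Big(\frac{ZW}T\Big)^{1/3}+\frac Z{W^{2/3}}+\Big(\frac ZW\Big)^{1/2}\Big\}.
\]

\begin{proposition}\label{nets}
Let $F_t$ be as in \eqref{F}, with any uniformly smooth amplitudes that are compactly supported in $\D^2$ and independent of $t$. For $(V,T)$-nets $A,B\subset\D$,
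\[
\frac1T\int_{T/2}^{3T}\int_{A\times B}|F_t(x,y)|^2\,dx\,dy\,dt
\ll T^{3\eps}\Big(W^2\mu^2+\frac{W^3}T\,\Theta\mu\Big).
\]
\end{proposition}

\begin{proof}
Both nets have area $O(\mu)$. Fix a non-negative $\omega\in C_c^\infty((1/4,4))$ with $\omega\ge1$ on $[1/2,3]$. The left-hand side is at most $\sum_{\bw\in\mathcal W^2}I_\bw$, where
\[
I_\bw=\int_{A\times B}\Omega_w\overline{\Omega_{w'}}\;\widehat\omega(T\Phi)\,dx\,dy.
\]

\emph{Step 1: close pairs.} Fix $w$. The region $|\alpha-\alpha'||\beta-\beta'|\le T^\eps/W$ is covered by $O(\log T)$ products of discs whose radii have product $O(T^\eps/W)$. By Lemma \ref{count}(i), there are $O(T^{3\eps}W^2)$ such pairs in all. Each has $I_\bw\ll\mu^2$.

The other pairs fall into $O(\log^2T)$ classes of the form \eqref{class}. From now on, $\bw$ ranges over one class.

\emph{Step 2: separation of variables.} Put
\[
\rho_1=\sigma_2W/T,\qquad\rho_2=\sigma_1W/T,\qquad x^*=x+\rho_1u,\qquad y^*=y+\rho_2v.
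\]
In $I_\bw$, translate the variables from $(x,y)$ to $(x^*,y^*)$ and average over $u,v\in\D$. Only $x,y\in2\D$ contribute.

Since $\sigma_1,\sigma_2\ge1/W$, equation \eqref{phase} gives $\nabla_x\Phi\ll\sigma_1$ and $\nabla_y\Phi\ll\sigma_2$. Hence $\Phi(x^*,y^*)=\Phi(x,y)+O(h)$. Choose $\kappa$ equal to $1$ on a sufficiently large fixed interval about $0$. Wherever $\kappa(\Phi(x,y)/h)\ne1$, we have $T|\Phi(x^*,y^*)|\gg Th\gg T^\eps$. We may therefore insert the factor $\kappa(\Phi(x,y)/h)$ at a cost of $O(T^{-20})$.

Next write $\widehat\omega(T\Phi)=T^{-1}\int\omega(t/T)e^{it\Phi}\,dt$ and use
\begin{align*}
\Phi(x^*,y^*)=\Phi(x,y)&+\Phi_1(x^*)-\Phi_1(x)+\Phi_2(y^*)-\Phi_2(y)\\
&+r(x^*,y^*)-r(x,y).
\end{align*}
Because $T\rho_i/W\le1$, the function
\[
(\Omega_w\overline{\Omega_{w'}})(x^*,y^*)\,e^{it(r(x^*,y^*)-r(x,y))}
\]
is uniformly smooth in $(x,y,u,v)$. Multiply it by a fixed cutoff in $u,v$ equal to $1$ on $\D^2$, and expand it in a Fourier series in all eight real variables. The coefficients have a summable majorant independent of $\bw$ and $t$. It suffices to treat one Fourier mode, with bounds uniform in the mode.

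For this mode, the integral over $x,y$ is the bilinear form of the operator in Lemma \ref{conv}. Up to factors of modulus one, it is evaluated on
\[
f_{\bw,t}(x)=\int_\D1_A(x^*)e^{it\Phi_1(x^*)+im\cdot u}\,du,\qquad
g_{\bw,t}(y)=\int_\D1_B(y^*)e^{it\Phi_2(y^*)+in\cdot v}\,dv,
\]
for some $m,n\in\Z^2$. Define
\[
a_\bw^2=\frac1T\int\omega(t/T)\|f_{\bw,t}\|_2^2\,dt,\qquad
b_\bw^2=\frac1T\int\omega(t/T)\|g_{\bw,t}\|_2^2\,dt.
\]
By Lemma \ref{conv} and Cauchy--Schwarz in $t$, the proposition reduces to
\begin{equation}\label{goal}
\sum_\bw\Big(1+\frac{T\theta_\bw}W\Big)^{-1/3}a_\bw b_\bw\ll W^2\mu\,\Theta\log^2T.
\end{equation}

\emph{Step 3: almost orthogonality.} Fix $w,x,t$. As $w'$ varies in the class, consider the functions $u\mapsto|1+\alpha_{w'}x^*|^{2it}$. Take their inner products against a fixed smooth majorant of $1_\D$ supported in $2\D$.

For two indices $w',w''$, the difference of the phases has gradient of size $T\rho_1|\alpha_{w'}-\alpha_{w''}|$. Its higher derivatives are bounded by constant multiples of this quantity. Integration by parts therefore bounds the inner product by
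\[
O\big((1+W\sigma_2|\alpha_{w'}-\alpha_{w''}|)^{-3}\big).
\]
All the $\beta_{w'}$ lie within $2\sigma_2$ of $\beta_w$. By Lemma \ref{count}(i), any disc of radius $1/(W\sigma_2)$ contains $\alpha_{w'}$ for only $O(1)$ of these $w'$. The Gram matrix thus has bounded row sums. By Schur's test and duality,
\[
\sum_{w'}|f_{\bw,t}(x)|^2\ll\int_\D1_A(x+\rho_1u)\,du.
\]
Integrating over $x,t$ and summing over $w$ gives $\sum a_\bw^2\ll W^2\mu$. The same bound holds for $b_\bw$, so
\begin{equation}\label{average}
\sum_\bw a_\bw b_\bw\ll W^2\mu.
\end{equation}
This proves \eqref{goal} if $\Theta=1$.

\emph{Step 4: a bound for a single pair.} Expanding the square and integrating in $t$ gives
\[
a_\bw^2\ll\rho_1^{-2}\int_A\int_{\substack{x'\in A\\|x'-x|\le2\rho_1}}\big(1+T|\Phi_1(x')-\Phi_1(x)|\big)^{-2}\,dx'\,dx.
\]
The function $\Phi_1$ is twice the real part of a holomorphic function with derivative
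\[
\frac{\alpha-\alpha'}{(1+\alpha x)(1+\alpha'x)}.
\]
So in one fixed direction its derivative is $\asymp\sigma_1$ throughout $3\D$.

Fix $x$, and restrict $\Phi_1(x')$ to an interval of length $1/T$. The points $x'$ in question lie within $O(1/(T\sigma_1))$ of a Lipschitz graph of length $O(\rho_1)$. Note that $1/(T\sigma_1)\le\rho_1$. These points can be covered by discs of radius $1/V$, the number of discs being
\[
\ll(1+V\rho_1)\Big(1+\frac V{T\sigma_1}\Big)\ll\frac{1+Z\sigma_2}{\sigma_1}.
\]
Each disc meets $A$ in area $O(T^{-2})$. Summing over the intervals, we obtain
\[
a_\bw^2\ll\frac{\mu(1+Z\sigma_2)}{\sigma_1(T\rho_1)^2}=\frac{\mu\,\sigma_1(1+Z\sigma_2)}{(W\sigma)^2}.
\]
The symmetric bound holds for $b_\bw$. Since $(1+Z\sigma_1)(1+Z\sigma_2)\ll Z+Z^2\sigma$, it follows that
\begin{equation}\label{single}
a_\bw b_\bw\ll\mu\,\frac{Z\sigma+(Z\sigma)^{1/2}}{(W\sigma)^2}.
\end{equation}

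\emph{Step 5: summation by holonomy.} Let $\theta\ge\theta_0:=(W\sigma)^{-2/3}$. There are $O(\sigma^{-2})$ products of discs, of radii $\asymp\sigma_1$ and $\asymp\sigma_2$, such that for each pair in the class one of them contains both $(\alpha,\beta)$ and $(\alpha',\beta')$. Lemma \ref{count}(ii) and the first assertion of Lemma \ref{conv} give
\[
\#\{\bw:\theta_\bw\le\theta\}\ll\theta W^4\sigma^2\log T.
\]
Together with \eqref{average} and \eqref{single}, this yields
\[
\sum_{\theta_\bw\le\theta}a_\bw b_\bw\ll W^2\mu\log T\cdot\min\big\{1,\ \theta\big(Z\sigma+(Z\sigma)^{1/2}\big)\big\}.
\]
For the pairs with $\theta_\bw\le\theta_0$, we use $1/W\le\sigma\le1$ to get
\[
\theta_0\big(Z\sigma+(Z\sigma)^{1/2}\big)\le ZW^{-2/3}+(Z/W)^{1/2}.
\]
The remaining pairs lie in $O(\log T)$ ranges $\theta/2<\theta_\bw\le\theta$. In each range we use
\[
\min(1,\theta Z)\Big(\frac{T\theta}W\Big)^{-1/3}\le\Big(\frac{ZW}T\Big)^{1/3}.
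\]
These bounds prove \eqref{goal}.
\end{proof}

\begin{theorem}[Theorem \ref{B}]\label{meanvalue}
For $X^{1/3}\le T\le X^{1/2}$,
\[
\int_T^{2T}|S(t)|^2\,dt\ll X^\eps\min\big(X^{8/3}T^3,\ X^3T^{11/5}\big).
\]
\end{theorem}

\begin{proof}
By the Sobolev inequality on a ball $\mathcal N\subset\R^4$ of radius $1/T$ centred at $(x,y)$,
\[
|F_t(x,y)|^2\ll T^4\sum_{|j|\le3}\int_{\mathcal N}\big|T^{-|j|}\partial^jF_t\big|^2.
\]
Each $T^{-|j|}\partial^jF_t$ is a polynomial in $t/T$ whose coefficients are sums of the type allowed in Proposition \ref{nets}. That proposition and Lemma \ref{cover} therefore give
\begin{align*}
\frac1T\sum_{g\in\Gamma(TV)}\int_{T/2}^{3T}|\mathcal F_t(p_g,q_g)|^2\,dt
&\ll T^{4+3\eps}\mu^{-1}\Big(W^2\mu^2+\frac{W^3}T\Theta\mu\Big)\\
&=T^{3\eps}\big(X^2+T^3W^3\Theta\big).
\end{align*}

We claim that $T^3W^3\Theta\ll X^2$. If $T\le X^{5/12}$, then $T^3W^3=X^2$ and $\Theta\le1$. Otherwise $W=X^{1/2}T^{-3/5}$. Put $Q=X^{1/2}T^{-6/5}\le1$. Then $T^3W^3=X^2/Q$, and
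\[
(ZW/T)^{1/3}=Q,\qquad ZW^{-2/3}=Q^{4/3},\qquad(Z/W)^{1/2}=QZ^{-1/4}.
\]
Thus $\Theta\ll Q$, which proves the claim.

Since $V\ge W$, Lemma \ref{cut} now gives $\int_T^{2T}|S(t)|^2\,dt\ll T^{1+3\eps}X^4/W^2$. The theorem follows from \eqref{par} on renaming $\eps$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{theorem}[Theorem \ref{A}]\label{main}
For every $\eps>0$ and $X\ge2$,
\[
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X^{34/11+\eps}.
\]
There is a set $\mathcal X$ of finite logarithmic measure such that $E(x)\ll x^{17/11+\eps}$ for every $\eps>0$ and all $x\ge2$ outside $\mathcal X$.
\end{theorem}

\begin{proof}
We may assume that $X$ is large. Put $\mathcal E(u)=E(e^u)$, $L=\log X$ and $H=X^{5/11}$. Choose $\phi=1$ on $[-1,2]$, and let $\mathfrak m$ be the real measure $\phi(u-L)\,d\mathcal E(u)$. We first show that
\begin{equation}\label{J}
\mathcal J:=\int_\R\frac{|\widehat{\mathfrak m}(t)|^2}{(1+|t|)^2}\Big(1+\frac{|t|}H\Big)^{-100}dt\ll X^{34/11+\eps}.
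\end{equation}
The range $|t|\le X^{1/3}$ contributes $O(X^3)$ by Lemma \ref{spectral}. For larger $|t|$, integration by parts in the main terms gives $\widehat{\mathfrak m}(t)=S(t)+O(1)$. By Theorem \ref{meanvalue}, a dyadic range $T\le|t|\le2T$ with $X^{1/3}\le T\le X^{1/2}$ then contributes
\[
\ll X^{3+\eps/2}T^{1/5}(1+T/H)^{-100}\ll X^{3+\eps/2}H^{1/5}.
\]
For $|t|\ge X^{1/2}$, the trivial bound $\widehat{\mathfrak m}(t)\ll X^2$ suffices. This proves \eqref{J}.

Fix a smooth $k\ge0$ of integral $1$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Put $k_H(u)=Hk(Hu)$ and $K(u)=\int_{-\infty}^uk(v)\,dv$. On $[L,L+1]$ we decompose
\[
\mathcal E=\mathcal E*k+(\mathcal E*k_H-\mathcal E*k)+(\mathcal E-\mathcal E*k_H).
\]

The first term equals
\[
\sum_{j\ge0}\int\big(K(u-j-v)-K(u-j-1-v)\big)\,d\mathcal E(v).
\]
By Lemma \ref{spectral} with $t=0$, the $j$th summand is $O(e^{u-j})$. So the first term is $O(X)$.

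The second term equals $\mathfrak m*(K(H\,\cdot)-K)$ on $[L,L+1]$, because this kernel is supported in $[-1,1]$. The Fourier transform of the kernel is $\ll(1+|t|)^{-1}(1+|t|/H)^{-50}$. By Plancherel's theorem, the square of the second term has integral $O(\mathcal J)$.

For the third term, the positivity of $d\psi$ gives
\[
|\mathcal E(u)-\mathcal E*k_H(u)|\le\int_{|v-u|\le1/H}|d\mathcal E(v)|\ll\frac{|\mathfrak m*k_{H/2}(u)|+X^2}H.
\]
By Plancherel's theorem again, its square has integral $O(\mathcal J+X^4/H^2)$ over $[L,L+1]$. Since $X^4/H^2=X^{34/11}$, we conclude that
\[
\int_L^{L+1}|\mathcal E(u)|^2\,du\ll X^{34/11+\eps}.
\]
This implies the first assertion.

For $j\ge1$, let $\mathcal X_j=\{x\ge2:|E(x)|>x^{17/11+1/j}\}$. By Chebyshev's inequality, its intersection with $[e^n,e^{n+1}]$ has logarithmic measure $O_j(e^{-n/j})$. We can therefore choose $x_j$ so that $\mathcal X_j\cap[x_j,\infty)$ has logarithmic measure at most $2^{-j}$. The union $\mathcal X$ of these sets has the required property.
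\end{proof}

\begin{remark}
If the holonomy is ignored, so that only \eqref{average} is used and $W=X^{2/3}/T$ throughout, the same argument gives the exponent $14/9$.
\end{remark}

\section{Applications}

\subsection{Closed geodesics in short intervals}

\begin{corollary}\label{short}
Fix $6/11<c<1$. As $x\to\infty$ outside a set of finite logarithmic measure,
\[
\#\{P_0\text{ primitive}:x<N(P_0)\le x+x^c\}\sim\frac{x^{1+c}}{\log x}.
\]
\end{corollary}

\begin{proof}
The map $x\mapsto x+x^c$ is bi-Lipschitz in the variable $\log x$. So, outside a set of finite logarithmic measure, neither $x$ nor $x+x^c$ lies in $\mathcal X$. For such $x$, Theorem \ref{main} gives
\[
\psi(x+x^c)-\psi(x)=(1+o(1))x^{1+c}+O(x^{17/11+\eps})\sim x^{1+c}.
\]
Imprimitive classes contribute $O(x)$, and each primitive class in the interval has weight $(1+o(1))\log x$.
\end{proof}

\subsection{Partial Euler products}
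We integrate the truncated logarithmic derivative along a horizontal ray and insert a bound valid outside a set of finite logarithmic measure. This device is used for automorphic $L$-functions by Sheth \cite{She24}.

\begin{corollary}\label{euler}
Let $\Re s>17/11$ and $s\notin(17/11,2]$. As $x\to\infty$ outside $\mathcal X$,
\[
\prod_{N(P_0)\le x}(1-N(P_0)^{-s})^{-1}\sim\zeta_\Gamma(s)\exp\Big(\sum_{1<s_j\le2}\mathrm{Li}(x^{s_j-s})\Big).
\]
\end{corollary}

\begin{proof}
For $\Re z>2$, partial summation gives
\[
-\frac{\zeta_\Gamma'}{\zeta_\Gamma}(z)=\sum_{N(P)\le x}\frac{\Lambda(P)}{N(P)^z}+\sum_{1<s_j\le2}\frac{x^{s_j-z}}{z-s_j}-\frac{E(x)}{x^z}+z\int_x^\infty\frac{E(y)}{y^{z+1}}\,dy.
\]
By Theorem \ref{main} and Cauchy--Schwarz on dyadic intervals, the integral converges absolutely for $\Re z>17/11$. The identity therefore continues $\log\zeta_\Gamma$ holomorphically to this half-plane with $(17/11,2]$ removed.

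Fix $0<\eps<\Re s-17/11$. For $x\notin\mathcal X$ and $z$ on the horizontal ray from $s$, the last two terms are $O_s(|z|x^{17/11+\eps-\Re z})$. Integrating along this ray gives
\[
\log\zeta_\Gamma(s)=\sum_{N(P_0)^n\le x}\frac1{nN(P_0)^{ns}}-\sum_{1<s_j\le2}\mathrm{Li}(x^{s_j-s})+o(1).
\]
The first sum differs from the logarithm of the partial product by the terms with $N(P_0)\le x<N(P_0)^n$. These have $n\ge2$, and the series over all $n\ge2$ converges absolutely for $\Re s>1$. The difference is therefore $o(1)$, and exponentiating completes the proof.
\end{proof}

\end{document}
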